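\documentclass[prd,aps,eqsecnum,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\hS}{\hat{\Sigma}}

\begin{document}

\title{Relaxation to localized scalar structures around static black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear dynamics of the scalar models with coordinate-dependent potentials
that support kink-like BPS solutions on static black holes. These solutions are known to be
linearly stable. We prove that they are nonlinearly stable under perturbations with no
symmetry, in any dimension and for any horizon topology. On asymptotically flat black holes
with $D\geq4$ we prove that they are also global attractors: every radial solution of finite
energy, however large, converges outside the horizon to one of the two BPS solutions. An
explicit energy condition selects the final state. We also show that global attraction fails
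without radial symmetry, and that on asymptotically AdS black holes the quartic model has an
undamped linear mode.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

A black hole can rarely hold a static scalar field. No-hair theorems exclude such fields in
many gravitating models \cite{HR}, and scaling arguments of Derrick type \cite{Derrick}
restrict them even on a fixed geometry. When a model escapes these restrictions, its static
solutions are physically relevant only if the dynamics keeps the field near them or, better,
drives the field towards them.

One escape is to let the potential depend on position. This was proposed in flat spacetime in
Ref.~\cite{BMM} and brought to curved backgrounds in Refs.~\cite{Morris,Moreira}. Moreira,
Brito and Bazeia \cite{MBB} developed a first-order (BPS) formalism for static black holes of
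any dimension and horizon topology. They obtained kink-like solutions and showed that these
are stable under linearized radial perturbations. Later work added impurities \cite{BLM} and
gauge fields \cite{ABMMO}. Recently Andrade and Liao \cite{AL} treated two-field models and
also discussed the linearized equations for angle-dependent perturbations. In these studies
stability refers to rescalings, to linearized fluctuations, or to minimality of the energy
among radial fields. We know of no theorem on the nonlinear stability or the late-time
behavior of these structures.

For ordinary kinks in $1+1$ dimensions, orbital stability is classical \cite{HPW}. Convergence
to the kink is much harder, and the theorems for the quartic model concern small perturbations
(see Ref.~\cite{KMM} and, for recent work on kinks with internal modes, Ref.~\cite{CLY}).
Convergence for data of any size is known in other settings. Komech \cite{Komech,KK} proved it
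for a string whose nonlinearity acts on a bounded interval, by studying late-time limits and
exchanging the roles of space and time. It also holds for equivariant wave maps outside a ball
and on a wormhole \cite{KLS,Rodriguez}. Those proofs use the analysis of nonradiative
solutions due to Duyckaerts, Kenig and Merle (see Refs.~\cite{DKM,CDKM}). None of these
theorems covers the present models, whose nonlinearity stays at full strength along the
infinite near-horizon region. There the field obeys a massive equation that supports kinks of
its own.

Here we prove two results for the models of Ref.~\cite{MBB}. First, the energy above the BPS
value controls the distance to the BPS solution, with no symmetry or smallness assumption.
This gives nonlinear stability. Second, on asymptotically flat black holes every radial
solution of finite energy converges to a BPS solution. For the second result we borrow the use
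of late-time limits and of evolution in the radial direction from Ref.~\cite{Komech}, and the
notion of a nonradiative solution from Refs.~\cite{DKM,CDKM}. The new step is a rigidity
argument based on repeated differences in time. It works in all dimensions at once and needs
no information on what happens near the horizon.

Section II fixes the model and the class of fields. Nonlinear stability is proved in Sec.~III
and relaxation in Sec.~IV. Section V applies the results to specific black holes and tests the
hypotheses, and Sec.~VI lists what remains open.

%=====================================================================
\section{General setup}
%=====================================================================

Let $n=D-2\geq1$. The background is the exterior $r>r_h>0$ of a static black hole,
\begin{equation}
ds^2=-e^{2\nu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2\hat\sigma_{ij}d\theta^id\theta^j ,
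\end{equation}
where $\nu,\lambda$ are smooth and $\hat\sigma$ is a metric on a closed $n$-dimensional
manifold $\hS$ of volume $\omega$. The action is that of Ref.~\cite{MBB},
\begin{equation}
S_{(\phi)}=\int d^Dx\sqrt{-g}\left(-\frac12\nabla_a\phi\nabla^a\phi
-\frac{e^{-2\nu}}{r^{2n}}\,U(\phi)\right),\qquad
U=\frac12w^2,\qquad w=\frac{dW}{d\phi}.
\end{equation}
We take $w\in C^2(\mathbb R)$ with finitely many zeros, all simple, and with
$|w(s)|\geq c|s|$ for large $|s|$ and some $c>0$. We also take $w(0)>0$, with zeros on both
sides of the origin, and call the nearest ones $v_-<0<v_+$. The quartic model
$W=\phi-\phi^3/3$ has $v_\pm=\pm1$.

Set $F=e^{\nu-\lambda}$ and
\begin{equation}
y(r)=\int_r^\infty\frac{ds}{s^nF(s)} .
\end{equation}
We assume that $y$ is finite for $r>r_h$ and diverges as $r\to r_h$. This holds for
asymptotically flat ($D\geq4$) and asymptotically AdS black holes, extremal or not. Spatial
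infinity is then $y=0$ and the horizon is $y=\infty$. With $b=e^{2\nu}r^{2n-2}$, the field
equation and the Killing energy are
\begin{gather}
r^{2n}\phi_{tt}=\phi_{yy}+b\,\hat\nabla^2\phi-U'(\phi),\label{eom}\\
E=\int_{\hS}\int_0^\infty dy\left(\frac12r^{2n}\phi_t^2+\frac12\phi_y^2
+\frac12b\,|\hat\nabla\phi|^2+U(\phi)\right).\label{energy}
\end{gather}
A configuration $(\phi,\phi_t)\in H^1_{\rm loc}\times L^2_{\rm loc}$ is {\it admissible} if
$E<\infty$ and $\phi=0$ at $y=0$. This is the condition at infinity used in Ref.~\cite{MBB}.

For almost every $\theta\in\hS$, the profile $f=\phi(\cdot,\theta)$ of an admissible field has
$f(0)=0$ and finite
\begin{equation}
\epsilon[f]=\int_0^\infty\left(\frac12f'^2+U(f)\right)dy .
\end{equation}
The function $\Phi(s)=\int_0^s|w|$ is strictly increasing and $|\Phi|$ grows at least
quadratically. Since $|f'w(f)|\leq\frac12f'^2+U(f)$, we have
\begin{equation}\label{variation}
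\int_0^\infty\left|\frac{d}{dy}\Phi(f)\right|dy\leq\epsilon[f],\qquad
\sup f^2\leq C\,(1+\epsilon[f]),\qquad f(y)^2\leq2\epsilon[f]\,y ,
\end{equation}
where the last bound is the Cauchy--Schwarz inequality. Here and below $C$ denotes constants
that may change from line to line. By the first bound $f$ has a limit at the horizon, which
must be a zero of $w$. We say that $\phi$ lies in the sector $\mathcal S_\pm$ if this limit is
$v_\pm$ for almost every $\theta$.

By a {\it solution} we mean a weak solution of Eq.~\eqref{eom} that is admissible at each time
and obeys $E(t)\leq E(0)$. Radial admissible data have a unique global solution, as recalled
in Sec.~IV. Without symmetry we do not study the Cauchy problem, and our estimate applies to
any solution for as long as it exists. Integrating $\phi_t$ in time gives
\begin{equation}\label{drift}
\int_{\hS}\int_0^\infty r^{2n}\,|\phi(t)-\phi(0)|^2\,dy\leq2E(0)\,t^2 .
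\end{equation}
Because $r>r_h>0$, the horizon values at times $0$ and $t$ agree for almost every $\theta$.
The sectors are therefore preserved by the evolution.

%=====================================================================
\section{BPS formalism and nonlinear stability}
%=====================================================================

The BPS solutions of Ref.~\cite{MBB} are the profiles $K_\pm(y)$ defined by
\begin{equation}
K_\pm'=\pm w(K_\pm),\qquad K_\pm(0)=0 .
\end{equation}
They tend to $v_\pm$ at the horizon and have energies $E_\pm=\omega|\Phi(v_\pm)|$. In the
quartic model $K_\pm=\pm\tanh y$ and $E_\pm=2\omega/3$. The zero mode found in Ref.~\cite{MBB}
is proportional to $w(K_\pm)$. It does not vanish at $y=0$, so it is not an admissible
perturbation, and no collective coordinate will be needed.

Minimality of the energy does not by itself give stability. Moreover, $b$ vanishes at the
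horizon, so a small excess of energy does not make the perturbation pointwise small. We
therefore look for an inequality that holds along each radial line, for perturbations of any
size. We work in $\mathcal S_+$ and write $K=K_+$. The other sector follows from
$\phi\to-\phi$ and $w(s)\to w(-s)$.

Let $f$ be a profile with $f(0)=0$, $f(\infty)=v_+$ and $\epsilon[f]<\infty$. Put $u=f-K$ and
$g=f'-w(f)$. Completing the square \cite{Bogomolny} gives
\begin{equation}\label{square}
\delta\equiv\epsilon[f]-\epsilon[K]=\frac12\int_0^\infty g^2dy,\qquad
u'=a\,u+g,\qquad a(y)=\int_0^1w'(K+su)\,ds .
\end{equation}
We show that
\begin{equation}\label{line}
\sup u^2+\int_0^\infty u'^2dy\leq C_W\,\delta ,
\end{equation}
with a constant $C_W\geq2$ that depends only on $W$.

Since $w'(v_+)<0$, there are positive numbers $\mu,\rho,y_0,a_0$ with the following property.
Wherever $|u|\leq\rho$ we have $|a|\leq a_0$, and also $a\leq-\mu$ if $y\geq y_0$. Let $[0,Y)$
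be the largest interval on which $|u|\leq\rho$, and put $c_0=e^{(a_0+\mu)y_0}$. Solving the
linear equation in \eqref{square} with $u(0)=0$, we find on this interval
\begin{equation}\label{kernel}
|u(y)|\leq c_0\int_0^ye^{-\mu(y-s)}|g(s)|\,ds\leq c_0\sqrt{\delta/\mu}.
\end{equation}
If $\delta<\delta_0\equiv\mu\rho^2/c_0^2$, the right-hand side is below $\rho$, so $Y=\infty$
by continuity. Young's inequality applied to \eqref{kernel} then gives
$\|u\|_2\leq(c_0/\mu)\|g\|_2$. Hence $\|u'\|_2\leq(1+a_0c_0/\mu)\|g\|_2$, and \eqref{line}
follows. If $\delta\geq\delta_0$, we use \eqref{variation} and $\int f'^2\leq2\epsilon[f]$.
They bound the left-hand side of \eqref{line} by
$C(1+\delta)\leq C(1+1/\delta_0)\,\delta$. This proves \eqref{line} in all cases.

For a field in $\mathcal S_+$, the difference $E-E_+$ is the integral of $\delta$ over $\hS$
plus the kinetic and angular terms of \eqref{energy}. Integrating \eqref{line} over $\hS$ and
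using the preservation of the sector, we reach our first result.

\medskip\noindent{\bf Theorem 1.} {\it On any background of Sec.~II, let $\phi$ be a solution
with initial data in $\mathcal S_+$, with no assumption of symmetry or smallness, and let
$u=\phi-K_+$. Then at all times
\begin{equation}\label{thm1}
\int_{\hS}\left[\,\sup_y u^2+\int_0^\infty\left(r^{2n}u_t^2+u_y^2
+b\,|\hat\nabla u|^2\right)dy\right]\leq C_W\left(E(0)-E_+\right).
\end{equation}
The constant $C_W$ does not depend on the geometry or on $D$. The same holds for $K_-$ in
$\mathcal S_-$.}\medskip

If $|u|\leq1$ initially, then $a$ is bounded, and \eqref{square} shows that $E(0)-E_+$ is at
most $C\int_{\hS}\int(r^{2n}u_t^2+u_y^2+b|\hat\nabla u|^2+u^2)\,dy$ at $t=0$. A perturbation
that starts small therefore stays small in the norm of \eqref{thm1}.

%=====================================================================
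\section{Relaxation}
%=====================================================================

We now consider radial fields $\phi(t,r)$ on asymptotically flat backgrounds, by which we mean
\begin{equation}\label{flat}
D\geq4,\qquad F\to1\quad\text{and}\quad r\,\frac{dF}{dr}\to0\quad\text{as}\quad r\to\infty .
\end{equation}
The aim of this section is the following statement.

\medskip\noindent{\bf Theorem 2.} {\it Assume \eqref{flat}. For every radial admissible
initial condition there is $K\in\{K_+,K_-\}$ such that, for all $r_h<r_1<r_2<\infty$,
\begin{equation}\label{thm2}
\lim_{t\to\infty}\left[\,\sup_{r\geq r_1}|\phi-K|
+\int_{r_1}^{r_2}\left(\phi_t^2+(\phi_r-K_r)^2\right)dr\right]=0 .
\end{equation}
If the data lie in $\mathcal S_\pm$ and $E<E_\pm+2E_\mp$, then $K=K_\pm$.}\medskip

We first show that late-time limits of the solution neither emit nor receive radiation. We
then prove that such fields are static, and finally identify the limit.

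%---------------------------------------------------------------------
\subsection{Radiation at infinity}
%---------------------------------------------------------------------

The tortoise coordinate $x=\int dr/F$ covers the real line, with $dx=-r^ndy$ and $r/x\to1$ at
infinity. For $\chi=r^{n/2}\phi$, Eq.~\eqref{eom} becomes
\begin{equation}\label{wave}
\chi_{xx}-\chi_{tt}=S,\qquad S=P(x)\chi+N,\qquad N=r^{-3n/2}U'(\phi),
\end{equation}
where
\begin{equation}\label{P}
P=\frac{n(n-2)}{4}\frac{F^2}{r^2}+\frac n2\frac{F}{r}\frac{dF}{dr},\qquad
\lim_{x\to\infty}x^2P=\frac{n(n-2)}4 .
\end{equation}
This is a semilinear wave equation in $1+1$ dimensions with a locally Lipschitz source, and
its Cauchy theory is standard. Iterating d'Alembert's formula gives a unique local solution in
$H^1_{\rm loc}\times L^2_{\rm loc}$. The energy identity on truncated light cones bounds its
amplitude there, so it extends to all $t\in\mathbb R$ and conserves $E$. The condition at
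$y=0$ is preserved by \eqref{drift}, because $\int_0^1r^{2n}dy=\infty$.

By \eqref{variation}, $|\phi|\leq M$ everywhere for some constant $M$, and
$\phi^2\leq2Ey/\omega$. Since $y\leq Cx^{1-n}$ for $x\geq1$, we have, uniformly in
$t\in\mathbb R$,
\begin{equation}\label{apriori}
|\chi|\leq Cx^{1/2},\qquad|N|\leq Cx^{-3n/2},\qquad|S|\leq Cx^{-3/2}\qquad(x\geq1).
\end{equation}
So $S$ is integrable along the light rays that reach infinity. Define
\begin{equation}
I_\pm h(t,x)=\int_0^\infty h(t\pm s,x+s)\,ds .
\end{equation}
Integrating $(\partial_t\pm\partial_x)(\chi_t\mp\chi_x)=-S$ along these rays gives, for every
$t$ and almost every $x\in\mathbb R$,
\begin{equation}\label{rays}
\chi_t-\chi_x=\mathcal R_+(t-x)+I_+S,\qquad
\chi_t+\chi_x=\mathcal R_-(t+x)-I_-S .
\end{equation}
The integration constants $\mathcal R_\pm$ are the outgoing and incoming radiation fields
\cite{Friedlander}.

These fields are square integrable. Indeed, $I_\pm S$ and the difference between $\chi_x$ and
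$r^{n/2}\phi_x$ are $O(x^{-1/2})$. For every bounded interval $J$ we therefore have
\begin{equation}\label{flux}
\int_J\mathcal R_\pm^2=\lim_{t\to\pm\infty}\int_{t\mp x\in J}r^n(\phi_t\mp\phi_x)^2dx
\leq\frac{4E}{\omega}.
\end{equation}

Take any sequence $t_j\to\infty$ and set $\chi_j(t,x)=\chi(t+t_j,x)$. The energy bounds
$\chi_t$ and $\chi_x$ in $L^2_{\rm loc}(dx)$ uniformly in time, so the $\chi_j$ are locally
bounded and equicontinuous. Along a subsequence they converge locally uniformly on
$\mathbb R^2$ to a function $\bar\chi=r^{n/2}\bar\phi$. This limit obeys $|\bar\phi|\leq M$
and \eqref{apriori}, with sources $\bar S$ and $\bar N$ built from $\bar\chi$. By
\eqref{apriori}, $I_\pm S_j\to I_\pm\bar S$ locally uniformly. By \eqref{flux},
$\mathcal R_\pm(t+t_j\mp x)\to0$ in $L^2_{\rm loc}(dx)$ for each $t$. Equation \eqref{rays}
then shows that the first derivatives of $\chi_j$ converge in $L^2_{\rm loc}(dx)$ for each
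$t$. It also shows that $(f,h)=(\bar\chi,\bar S)$ satisfies
\begin{equation}\label{nonrad}
f\in C^1,\qquad f_t=\frac12(I_+-I_-)h,\qquad f_x=-\frac12(I_++I_-)h
\end{equation}
on the whole plane. We call any pair $(f,h)$ obeying \eqref{nonrad} {\it nonradiative}. This
property is linear in the pair and invariant under time translations.

%---------------------------------------------------------------------
\subsection{Nonradiative fields are static}
%---------------------------------------------------------------------

We prove that $\bar\chi$ does not depend on time. Let $\beta=n/2$ and
$L=\sup_{|s|\leq M}|U''(s)|$, and put $\kappa(x)=|P|+Lr^{-2n}$. By \eqref{P}, $x^2\kappa$
tends to $\beta(\beta-1)$, which is less than $\beta(\beta+1)$. We can thus fix $x_0\geq1$ and
$\vartheta<1$ such that
\begin{equation}\label{small}
x^2\kappa(x)\leq\vartheta\,\beta(\beta+1)\qquad(x\geq x_0).
\end{equation}
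For real $\gamma$, let $B_\gamma$ be the Banach space of continuous functions on
$\mathbb R\times[x_0,\infty)$ with finite norm $\|f\|_\gamma=\sup x^\gamma|f|$. Define
\begin{equation}
Gh(t,x)=\frac12\int_x^\infty dx'\int_{t-(x'-x)}^{t+(x'-x)}h(t',x')\,dt' .
\end{equation}
Since $\int_x^\infty(x'-x)\,x'^{-\beta-2}dx'=x^{-\beta}/[\beta(\beta+1)]$, we have
\begin{equation}\label{Gbound}
\|Gh\|_\beta\leq\frac{\|h\|_{\beta+2}}{\beta(\beta+1)} .
\end{equation}
Direct differentiation shows that $(Gh,h)$ is nonradiative. This yields a uniqueness property:
\begin{equation}\label{unique}
\text{if $f\in B_\beta$, $|Q(t,x)|\leq\kappa(x)$ and $(f,Qf)$ is nonradiative, then $f=0$ for
$x\geq x_0$.}
\end{equation}
To see this, note that $f$ and $G(Qf)$ have the same gradient and both vanish at infinity, so
they are equal. Then \eqref{small} and \eqref{Gbound} give
$\|f\|_\beta\leq\vartheta\|f\|_\beta$.

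For $\tau>0$ write $\Delta f(t,x)=f(t+\tau,x)-f(t,x)$. We would like to apply \eqref{unique} to
$\Delta\bar\chi$, but \eqref{apriori} and \eqref{nonrad} only place it in $B_{1/2}$. The
missing decay is obtained by separating the nonlinear source from the linear dynamics.

Because $n\geq2$, we have $\bar N\in B_{3n/2}\subset B_{\beta+2}$. By \eqref{small} and
\eqref{Gbound}, the contraction principle gives $p\in B_\beta$ with
\begin{equation}
p=G(Pp+\bar N).
\end{equation}
The remainder $z=\bar\chi-p$ lies in $B_{-1/2}$, and the pair $(z,Pz)$ is nonradiative for
$x\geq x_0$.

Each time difference improves the decay of such a pair by one power of $x$. Suppose that
$(f,Pf)$ is nonradiative and $f\in B_\gamma$ with $\gamma>-1$. Then $Pf\in B_{\gamma+2}$, so
\eqref{nonrad} gives $f_t\in B_{\gamma+1}$ and hence $\Delta f\in B_{\gamma+1}$. The pair
$(\Delta f,P\Delta f)$ is again nonradiative, because $P$ is static. By induction,
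\begin{equation}
\Delta^kz\in B_{k-1/2}\qquad(k=0,1,2,\dots).
\end{equation}
Choose $k\geq\beta+1/2$. Then \eqref{unique} gives $\Delta^kz=0$. For fixed $(t,x)$, the
sequence $z(t+m\tau,x)$ is therefore a polynomial in $m\in\mathbb Z$. It is bounded, since
$z\in B_{-1/2}$, and so it is constant. Thus $\Delta z=0$, and
\begin{equation}
\eta\equiv\Delta\bar\chi=\Delta p\in B_\beta .
\end{equation}
By the mean value theorem, $\Delta\bar S=Q\eta$ on the whole plane for some $Q$ with
$|Q|\leq\kappa$. The pair $(\eta,Q\eta)$ is nonradiative, so \eqref{unique} gives $\eta=0$ for
$x\geq x_0$.

It remains to carry this conclusion inwards. The functions $\eta$ and $G(Q\eta)$ have the same
gradient on the whole plane and vanish for $x\geq x_0$, so they coincide. The locally bounded
function $\eta_*(x)=\sup_t|\eta(t,x)|$ then satisfies
\begin{equation}
\eta_*(x)\leq\int_x^{x_0}(x'-x)\,\kappa(x')\,\eta_*(x')\,dx'\qquad(x\leq x_0).
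\end{equation}
Gronwall's inequality gives $\eta_*=0$. As $\tau$ is arbitrary, $\bar\chi$ is static in the
whole exterior.

%---------------------------------------------------------------------
\subsection{Final state}
%---------------------------------------------------------------------

For a static field, \eqref{nonrad} gives $\bar\chi_{xx}=\bar S$, that is,
$\bar\phi_{yy}=U'(\bar\phi)$. The limit inherits $\bar\phi^2\leq2Ey/\omega$ and
$\epsilon[\bar\phi]\leq E/\omega$. The first integral $\frac12\bar\phi_y^2-U(\bar\phi)$ is
constant and integrable on the half-line, so it vanishes. Hence $\bar\phi(0)=0$ and
$\bar\phi_y(0)=\pm w(0)$. Uniqueness for the second-order equation gives $\bar\phi=K_\pm$.

Every sequence of times tending to infinity thus has a subsequence along which
$(\phi,\phi_t)$ converges to $(K_+,0)$ or $(K_-,0)$, locally uniformly and in local energy. At
a fixed radius, $\phi$ is a continuous function of $t$ whose limit points lie in a two-point
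set. It must converge, so the limit is the same for all sequences. The bound
$\phi^2\leq2Ey/\omega$ makes the convergence uniform up to $y=0$. This proves \eqref{thm2}.

Suppose now that the data lie in $\mathcal S_+$ and the limit is $K_-$. For any $y_1>0$, the
first bound in \eqref{variation} gives
\begin{equation}
E/\omega\geq|\Phi(\phi(t,y_1))|+|\Phi(v_+)-\Phi(\phi(t,y_1))| .
\end{equation}
Letting $t\to\infty$ and then $y_1\to\infty$, we obtain $E\geq E_++2E_-$. The sector
$\mathcal S_-$ is treated in the same way, and the proof of Theorem 2 is complete.

%---------------------------------------------------------------------
\subsection{A quantitative bound in four dimensions}
%---------------------------------------------------------------------

For $D=4$ the same equations bound the total motion of the field at each radius. Assume in
addition that $\int^\infty x|P|\,dx<\infty$, as for the Schwarzschild and
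Reissner--Nordstr\"om metrics. Then $A(x)=\int_x^\infty(x'-x)\kappa(x')\,dx'$ is finite. We
show that every radial solution in $\mathcal S_+$ obeys
\begin{equation}\label{rate}
\int_{-\infty}^{\infty}\phi_t(t,x)^2\,dt\leq\frac{2C_W}{\omega\,r^2}\,e^{2A(x)}\,(E-E_+).
\end{equation}

This time let $\eta=\Delta\chi$ be the difference of the solution itself, so that
$\Delta S=Q\eta$ with $|Q|\leq\kappa$. Put
\begin{equation}
\eta_0(t,x)=\frac12\int_0^\tau\left[\mathcal R_+(t-x+s)+\mathcal R_-(t+x+s)\right]ds ,
\end{equation}
which is bounded. By \eqref{rays}, the pair $(\eta-\eta_0,Q\eta)$ is nonradiative and
$\eta-\eta_0=O(x^{-1/2})$. So $\eta$ is bounded for large $x$, and $\eta=\eta_0+G(Q\eta)$.

In both the $L^\infty(dt)$ and $L^2(dt)$ norms,
$\|Gh(\cdot,x)\|\leq\int_x^\infty(x'-x)\|h(\cdot,x')\|\,dx'$. The $m$th iterate of
$f\mapsto G(Qf)$, evaluated at $x$, is therefore bounded by
$A(x)^m\sup_{x'\geq x}\|f(\cdot,x')\|/m!$. The $L^\infty$ bound shows that the Neumann series
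converges to $\eta$, and the $L^2$ bound gives
\begin{equation}
\|\eta(\cdot,x)\|_2\leq\frac\tau2\,e^{A(x)}\left(\|\mathcal R_+\|_2+\|\mathcal R_-\|_2\right).
\end{equation}
The profile $K_+$ does not contribute to the limit in \eqref{flux}, so Theorem 1 gives
$\|\mathcal R_\pm\|_2^2\leq2C_W(E-E_+)/\omega$. Dividing by $\tau$ and letting $\tau\to0$
proves \eqref{rate}.

%=====================================================================
\section{Applications}
%=====================================================================

In this section we use the quartic model, for which $K_\pm=\pm\tanh y$ and
$E_\pm=E_{BPS}=2\omega/3$.

%---------------------------------------------------------------------
\subsection{Schwarzschild--Tangherlini black hole}
%---------------------------------------------------------------------

Here $\hS=S^n$ with $n\geq2$, and $F=e^{2\nu}=1-(r_h/r)^{n-1}$. Setting
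$2\alpha=(n-1)r_h^{n-1}$, we find
\begin{equation}
y=-\frac{\ln F}{2\alpha},\qquad b=\frac{r_h^{2n-2}}{4\sinh^2\alpha y}.
\end{equation}
Condition \eqref{flat} holds. Every radial solution of finite energy therefore converges to
one of the two analytical profiles $\pm\tanh[\ln F/(2\alpha)]$ of Ref.~\cite{MBB}. If
$E<3E_{BPS}$, the sign of the limit is that of the initial horizon value. In particular, there
is no nonstatic time-periodic radial solution. The same conclusions, with the corresponding
$y(r)$, hold for charged asymptotically flat black holes, including extremal ones.

Radial symmetry cannot be dropped from Theorem 2. To show this we construct a static
admissible solution that is not radial. Let $\xi$ be one Cartesian coordinate on $S^n$, and
consider the static admissible fields that are odd under $\xi\to-\xi$. This class contains
\begin{equation}
\phi=\tanh y\,\tanh\left(e^{\alpha y}\xi\right).
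\end{equation}
Indeed, $b\tanh^2y\leq Ce^{-2\alpha y}$. For $n\geq2$, the integrals over $S^n$ of $\sech^4s$
and $s^2\sech^4s$, with $s=e^{\alpha y}\xi$, are at most $Ce^{-\alpha y}$. Each term of
\eqref{energy}, integrated over $S^n$, is then at most $C(e^{-\alpha y}+\sech^4y)$, and the
energy is finite.

Take a minimizing sequence for $E$ in this class. Truncation to $|\phi|\leq1$ does not raise
the energy, so we may assume the sequence is bounded in $H^1_{\rm loc}$. A weak limit is odd,
and by lower semicontinuity its energy does not exceed the infimum. It vanishes at $y=0$,
since the bound $\int_{S^n}\phi^2\leq2Ey$ passes to the limit. It is thus a minimizer. Its
first variation vanishes in odd directions by minimality and in even directions by symmetry,
so it solves Eq.~\eqref{eom}. It is not identically zero, because $\phi=0$ has infinite
energy. Being odd, it is not radial, and being static, it never approaches $K_\pm$. It lies
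outside $\mathcal S_\pm$, so there is no conflict with Theorem 1.

%---------------------------------------------------------------------
\subsection{BTZ and topological black holes}
%---------------------------------------------------------------------

For the asymptotically AdS black holes of Ref.~\cite{MBB} we have $F\sim r^2/l^2$. Theorem 1
applies to all of them, including those for which the profile was obtained numerically. The
damping behind Theorem 2 is absent, however, since radiation no longer escapes to infinity. We
show that the linearized equation always has an undamped mode.

A radial perturbation $\psi(y)\cos\Omega t$ with $\psi(0)=0$ obeys
\begin{equation}\label{lin}
-\psi''+(4-6\sech^2y)\,\psi=\Omega^2r^{2n}\psi .
\end{equation}
Let $H[\psi]=\int_0^\infty[\psi'^2+(4-6\sech^2y)\psi^2]\,dy$ on $H^1_0(0,\infty)$. The function
$\psi_1=\tanh y\,\sech y$ is positive for $y>0$ and is an eigenfunction of the left-hand side
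of \eqref{lin} with eigenvalue $3$. Hence $H[\psi]\geq3\int\psi^2$, and $H$ is equivalent to
the squared $H^1$ norm. Near $y=0$ we have $r^{2n}\sim Cy^{-2n/(n+1)}$, so $y\,r^{2n}$ is
integrable there. Since $\psi^2\leq y\|\psi'\|_2^2$, it follows that
$\int r^{2n}\psi^2\leq CH[\psi]$. Using $\psi_1$ as a trial function, we get
\begin{equation}
0<\Omega^2\equiv\inf_{\psi\neq0}\frac{H[\psi]}{\int r^{2n}\psi^2dy}<\frac{3}{r_h^{2n}} .
\end{equation}

To see that the infimum is attained, write
$H[\psi]-\Omega^2\int r^{2n}\psi^2=\|\psi\|_*^2-T[\psi]\geq0$, where
\begin{equation}
\|\psi\|_*^2=\int_0^\infty\left[\psi'^2+(4-\Omega^2r_h^{2n})\psi^2\right]dy,\qquad
T[\psi]=\int_0^\infty\left[6\sech^2y+\Omega^2(r^{2n}-r_h^{2n})\right]\psi^2dy .
\end{equation}
The norm $\|\cdot\|_*$ is equivalent to the $H^1$ norm. The form $T$ is weakly continuous,
because its coefficient tends to zero as $y\to\infty$ and is integrable against $y$ near
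$y=0$. A minimizing sequence with $\|\psi\|_*=1$ therefore has a weak limit with $T[\psi]=1$
and $\|\psi\|_*\leq1$. This limit is a nonzero minimizer and solves \eqref{lin}. It describes
a finite-energy oscillation that never decays in the linear theory.

%=====================================================================
\section{Ending comments}
%=====================================================================

We have shown that the localized structures of Ref.~\cite{MBB} are nonlinearly stable without
any symmetry assumption, with a constant fixed by $W$ alone. On asymptotically flat black
holes they are also the only possible final states of radial evolution, for any finite energy.
They thus form from arbitrary radial data, with no tuning. The reason is that the field is
massless at infinity, so any persistent motion would radiate an infinite amount of energy.

The proof that late-time limits are static uses only the energy bound, the boundedness of the
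field and the local Lipschitz continuity of $U'$. It applies without change to several fields
with canonical kinetic terms, provided $U\in C^2$ is nonnegative and bounded away from zero at
large field values. This includes canonical two-field models of the type studied in
Ref.~\cite{AL} that meet these conditions. In that case the static solutions may form a
continuum, and we do not claim convergence to a single one.

Several questions remain open. We have not proved that small nonradial perturbations decay,
nor that the threshold $E_\pm+2E_\mp$ is optimal. On AdS backgrounds, nonlinear effects might
slowly drain the undamped mode into the horizon. Finally, all our results concern a fixed
background, and the effect of backreaction has still to be examined.

\end{document}
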